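\documentclass[10pt]{article}

\usepackage{geometry, enumerate, amsmath, amssymb, amsthm, mathrsfs, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Ex}[thm]{Example}
\newtheorem{Not}[thm]{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\msJ}{\mathscr{J}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nil}{\mathrm{Nil}_*}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\End}{End}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Infinite Covering Numbers of Rings}
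\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The covering number $\sigma(R)$ of an associative ring $R$ is the least cardinality of a family of proper subrings with union $R$. Swartz and Werner determined $\sigma(R)$ when it is finite, first for rings that are commutative modulo the Jacobson radical $J$, and later in general. We remove the finiteness hypothesis. We prove that a commutative ring, or more generally a ring with a polynomial identity, is either generated by one element or is a union of countably many proper subrings. This gives the covering number of every commutative ring with unity. In contrast, every infinite cardinal, regular or singular, is the covering number of a local ring $R$ with $R/J \cong \F_p$ that is $\sigma$-elementary, meaning that $\sigma(R)<\sigma(R/I)$ for all nonzero ideals $I$. This completes the list of cardinals that are covering numbers of rings. We also find the optimal lower bound on the length of Baer's radical chain in a ring that is commutative modulo its prime radical and has a given uncountable covering number.
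\end{abstract}

\section{Introduction}\label{sec:intro}

This paper asks how many proper subrings are needed to cover a ring when finitely many do not suffice. The subject has its roots in group theory. Cohn \cite{Cohn} showed that for every prime power $p^d$ there is a group that is a union of $p^d+1$ proper subgroups and no fewer, and Tomkinson \cite{Tom} proved that no other numbers arise from finite solvable groups. Infinite groups can behave very differently. For instance, Shelah \cite{Shelah} constructed an uncountable group whose proper subgroups are all countable, and such a group is not a countable union of proper subgroups.

Our rings are associative. They need not have unity, and a subring of a ring with unity need not contain $1$. Ideals are two-sided unless stated otherwise. A \textit{cover} of $R$ is a family of proper subrings with union $R$. If there is one, then $R$ is \textit{coverable}, and its \textit{covering number} $\sigma(R)$ is the least cardinality of a cover. Otherwise we put $\sigma(R)=\infty$, a symbol that is larger than every cardinal. We write $J=\msJ(R)$ for the Jacobson radical of $R$. All of our results are theorems of ZFC.

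\begin{Def}[\cite{SW1}]
A coverable ring $R$ is \textit{$\sigma$-elementary} if $\sigma(R)<\sigma(R/I)$ for all ideals $I \ne \{0\}$.
\end{Def}

Finite covering numbers are now well understood. Following work on matrix rings, products of fields and semisimple rings \cite{Crestani, LucMar, PerWer, Werner}, Swartz and Werner proved the following.

\begin{thm}[{\cite[Thms.\ 1.4 and 3.12]{SW1}}]\label{thm:SW}
Let $R$ be a ring with unity such that $\sigma(R)$ is finite. Then $R$ has a finite $\sigma$-elementary residue ring with the same covering number. If $R$ is itself $\sigma$-elementary, $J \ne \{0\}$, and $R/J$ is commutative, then $\sigma(R)=p^d+1$ for some prime $p$ and some $d \ge 1$.
\end{thm}

In \cite{SW2, SW3} they went on to classify the finite $\sigma$-elementary rings with unity, and to list all integers that are covering numbers of rings. These papers rest on a reduction to finite rings, which is available only when $\sigma(R)$ is finite.

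\begin{ques}\label{ques}
Which cardinals are covering numbers of commutative rings? Of rings with $R/J$ commutative? Of arbitrary rings?
\end{ques}

The closest earlier work that we know on infinite covers concerns chains of subrings. Gilmer and Heinzer \cite{GH} studied when a commutative ring extension is the union of an ascending sequence of proper intermediate rings. The ring $\F_2^{\N}$ is not the union of an ascending sequence of proper subrings \cite{KT, Cornulier}, and neither is the endomorphism ring of an infinite-dimensional vector space (see \cite{Mesyan}). Such results give no lower bound for $\sigma(R)$; indeed, $\sigma(\F_2^{\N})=3$.

We answer all three parts of Question \ref{ques}. Call $R$ a \textit{PI ring} if it satisfies a monic polynomial identity over $\Z$; equivalently, an identity
\begin{equation}\label{eq:PI}
x_1x_2\cdots x_d=\sum_{1 \ne \pi \in S_d} c_\pi x_{\pi(1)}x_{\pi(2)}\cdots x_{\pi(d)} \qquad (c_\pi \in \Z).
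\end{equation}

\begin{thm}\label{thm:PI}
Let $R$ be a commutative ring, a PI ring, or a subdirect product of PI rings. If $R$ is not generated by one element, then $\sigma(R) \le \aleph_0$.
\end{thm}

Together with \cite{SW1}, this yields a formula for the covering number of every commutative ring with unity (Corollary \ref{cor:formula}). Our main theorem shows that the bound $\aleph_0$ disappears if only $R/J$ is assumed to be commutative. It is the form that the second part of Theorem \ref{thm:SW} takes without any finiteness hypothesis.

\begin{thm}\label{thm:main}
A cardinal $\kappa$ is the covering number of a $\sigma$-elementary ring $R$ with unity, such that $J \ne \{0\}$ and $R/J$ is commutative, if and only if $\kappa$ is infinite or $\kappa=p^d+1$ for a prime $p$ and some $d \ge 1$. If $\kappa$ is infinite and $p$ is any prime, then $R$ can be chosen to be an $\F_p$-algebra with $R/J \cong \F_p$.
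\end{thm}

The boundary between these two theorems can be located exactly in terms of Baer's radical chain. Let $W_0(R)=\{0\}$, let $W_{\alpha+1}(R)/W_\alpha(R)$ be the sum of the nilpotent ideals of $R/W_\alpha(R)$, and take unions at limit ordinals. The chain stabilizes at the prime radical $\Nil(R)$, and we let $\ell(R)$ be the least ordinal $\alpha$ with $W_\alpha(R)=\Nil(R)$.

\begin{thm}\label{thm:length}
Let $\kappa$ be an uncountable cardinal, and let $\kappa^*$ be the least regular cardinal that is at least $\kappa$.
\begin{enumerate}[(1)]
\item If $R/\Nil(R)$ is a PI ring and $\sigma(R)=\kappa$, then $\ell(R) \ge \kappa^*$.
\item For each prime $p$, there is an $\F_p$-algebra $R$ with unity such that $R/\Nil(R) \cong \F_p$, $\sigma(R)=\kappa$, and $\ell(R)=\kappa^*$.
\end{enumerate}
\end{thm}

The prime radical is locally nilpotent, so in part (2) every finitely generated subring of $R$ is finite. Thus, in Theorem \ref{thm:PI} it is not enough for the finitely generated subrings to be PI rings.

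\begin{cor}\label{cor:all}\mbox{}
\begin{enumerate}[(1)]
\item The covering numbers of rings are the integers listed in \cite[Thm.\ 1.3]{SW3} together with all infinite cardinals.
\item Let $R$ be a coverable ring with unity such that $R/J$ is commutative. If $R$ is a PI ring or $\bigcap_{n \ge 1} J^n=\{0\}$, then $\sigma(R)$ equals $\sigma(R/J)$, $\aleph_0$, or $p^d+1$ for some prime $p$ and some $d \ge 1$.
\end{enumerate}
\end{cor}

Section \ref{sec:basic} contains preliminaries. In Section \ref{sec:reduction}, we show that a PI ring with no countable cover is generated by one element modulo an idempotent nil ideal. Section \ref{sec:PI} deals with that ideal and proves Theorems \ref{thm:PI} and \ref{thm:length}(1). Section \ref{sec:construction} constructs rings with a prescribed covering number and finishes the remaining proofs.

\section{Basic Properties}\label{sec:basic}

A ring is coverable exactly when it is not generated by one element, in which case its one-generated subrings form a cover. Covers of $R/I$ lift to $R$, so $\sigma(R) \le \sigma(R/I)$. We use these facts freely.

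A subring of a ring with unity is \textit{unital} if it contains $1$. The unital subring generated by $x$ is denoted by $\Z[x]$, and a ring with unity is \textit{monogenic} if it has this form. For any ring $R$, let $R^1=\Z \oplus R$ be the ring obtained by adjoining a new identity.

\begin{lem}\label{lem:dorroh}
Let $R$ be a ring.
\begin{enumerate}[(1)]
\item $\sigma(R)$ is the least number of proper unital subrings with union $R^1$. In particular, $R$ is coverable if and only if $R^1$ is not monogenic.
\item $W_\alpha(R^1)=W_\alpha(R)$ for all $\alpha$.
\item If $R$ is a PI ring, then so is $R^1$.
\end{enumerate}
\end{lem}
\begin{proof}
The unital subrings of $R^1$ are the rings $\Z \oplus S$ with $S$ a subring of $R$, which gives (1). The nilpotent ideals of $R^1$ are those of $R$, and $R^1/I=(R/I)^1$ for each ideal $I$ of $R$, so (2) follows by induction. For (3), substitute commutators for the variables in \eqref{eq:PI}.
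\end{proof}

\begin{lem}\label{lem:local}
Let $N$ be an $\F_p$-algebra with $\msJ(N)=N$, and let $N^+=\F_p \oplus N$ be obtained by adjoining an identity. Then $\msJ(N^+)=N$, the proper ideals of $N^+$ are the ideals of $N$, and $\sigma(N^+)=\sigma(N)$.
\end{lem}
\begin{proof}
The elements outside $N$ are units, which gives the first two claims. A cover of $N$ yields a cover of $N^+$ by adding $\F_p$ to each member. Conversely, take a cover of $N^+$, and let $S$ be a member with $S \not\subseteq N$. Then $S+\F_p \ne N^+$, as otherwise $S$ would be a proper ideal of $N^+$. These subrings $S+\F_p$ cover $1+N$, and so their intersections with $N$ form a cover of $N$.
\end{proof}

The next lemma is due to Amitsur \cite{Amitsur}. We recall the short argument.

\begin{lem}\label{lem:amitsur}
If $R$ is a PI ring, then $\ell(R) \le 2$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:dorroh}, we may assume that $R$ has unity and satisfies \eqref{eq:PI}. Let $B$ be a finitely generated subring of $\Nil(R)$. Then $B$ is nilpotent \cite[\S 10]{Lam}, so there is a least $n \ge 1$ such that $RB^nR$ is nilpotent. Suppose that $n>d$, and put $U_i=B^{n-i}RB^i$ for $1 \le i \le d$. If $i>j$, then $U_iU_j \subseteq RB^nR$. Hence \eqref{eq:PI} gives $(B^{n-1}R)^dB^d=U_1\cdots U_d \subseteq RB^nR$. It follows that $(RB^{n-1}R)^{d+1} \subseteq RB^nR$, contrary to the choice of $n$. Therefore $B^d \subseteq W_1(R)$ for all such $B$, and so $\Nil(R)^d \subseteq W_1(R)$.
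\end{proof}

When $\sigma(R)$ is infinite, one cannot in general pass to a $\sigma$-elementary residue ring. This is why Theorem \ref{thm:main} will need a construction beyond the one for Theorem \ref{thm:length}(2).

\begin{Ex}
Let $M$ be a Pr\"ufer $p$-group with zero multiplication, and let $R=M^1$. An ideal of $R$ either contains $M$ or is a finite subgroup of $M$. So each residue ring of $R$ is either generated by $1$ or isomorphic to $R$. Thus $\sigma(R)=\aleph_0$, but no residue ring of $R$ is $\sigma$-elementary.
\end{Ex}

\section{Reduction Theorems}\label{sec:reduction}

In this section, $R$ is a ring with unity. We study the following condition, which is inherited by residue rings:
\begin{equation}
\text{$R$ is not a union of countably many proper unital subrings.} \tag{U}
\end{equation}

\begin{lem}\label{lem:simultaneous}
Assume that $R$ satisfies {\rm (U)}. Given countably many ideals $I_n$ with each $R/I_n$ countable, there exists $x \in R$ such that $R=\Z[x]+I_n$ for all $n$. In particular, every countable residue ring of $R$ is monogenic.
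\end{lem}
\begin{proof}
There are only countably many subrings of the form $\Z[y]+I_n$. Choose $x$ outside all of those that are proper.
\end{proof}

For fields, the proof of the next lemma is a standard use of transcendence bases.

\begin{lem}\label{lem:prime}
A prime PI ring $R$ that satisfies {\rm (U)} is monogenic.
\end{lem}
\begin{proof}
By Posner's Theorem \cite[Thm.\ 13.6.5]{MR}, the center $Z$ of $R$ is a domain, and $R$ embeds in $R \otimes_Z F$, which is finite dimensional over the fraction field $F$ of $Z$. Fix an $F$-basis $1=b_1, \ldots, b_m$ of this algebra.

Suppose that $R$ is uncountable. Then $F$ is uncountable, so it has an infinite transcendence basis $Y \subseteq Z$ over its prime field. Choose distinct $y_1, y_2, \ldots \in Y$ so that the structure constants of the basis $b_1, \ldots, b_m$ are algebraic over the subfield generated by $Y \setminus \{y_1, y_2, \ldots\}$. Let $F_n$ consist of the elements of $F$ that are algebraic over the subfield generated by $Y \setminus \{y_j : j \ge n\}$. Then $R \cap \sum_i F_nb_i$ is a unital subring that omits $y_n$, and these subrings have union $R$. This contradicts (U). So $R$ is countable, and Lemma \ref{lem:simultaneous} applies.
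\end{proof}

\begin{prop}\label{prop:semiprime}
A semiprime PI ring $R$ that satisfies {\rm (U)} is monogenic.
\end{prop}
\begin{proof}
By Lemma \ref{lem:prime}, $R/P$ is monogenic for each prime ideal $P$. Hence $R$ is commutative and reduced. A field that is finitely generated as a ring is finite, so all maximal ideals of $R$ have finite index. Since $\F_q^{q+1}$ is not monogenic, at most $q$ of them have index $q$. Thus $R$ has countably many maximal ideals. By Lemma \ref{lem:simultaneous}, some $A=\Z[x]$ maps onto $R/(\mfm \cap \mfn)$ for all maximal ideals $\mfm$ and $\mfn$. Consequently, distinct maximal ideals have distinct intersections with $A$.

We claim that the same holds for prime ideals. Suppose that $P$ and $Q$ are primes with $P \cap A=Q \cap A=\mfp$, and that $f \in P \setminus Q$. The rings $R/P$ and $(R/Q)[1/f]$ are finitely generated domains containing $A/\mfp$. Their tensor product over $A/\mfp$ is nonzero, as one sees by passing to fraction fields. Being finitely generated, it maps onto a finite field. This gives two homomorphisms from $R$ to a finite field that agree on $A$, exactly one of which kills $f$. Their kernels are distinct maximal ideals with the same intersection with $A$, a contradiction.

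Since $A$ is countable and Noetherian, the claim shows that $R$ has countably many prime ideals. Using Lemma \ref{lem:simultaneous} again, choose a new $A=\Z[x]$ that maps onto $R/(P_1 \cap \cdots \cap P_n)$ for every finite set of primes $P_1, \ldots, P_n$. The map $P \mapsto P \cap A$ is again injective. For $r \in R$, the multiplicative set generated by $\{r-a : a \in A\}$ meets every prime ideal, so it contains $0$. Hence $R$ is integral over $A$.

Let $\mfp_1, \ldots, \mfp_n$ be the minimal primes of $A$, and let $P_j$ be the prime of $R$ lying over $\mfp_j$. By going up and the injectivity of $P \mapsto P \cap A$, every prime of $R$ contains some $P_j$. As $R$ is reduced, $P_1 \cap \cdots \cap P_n=\{0\}$, and so $R=A$.
\end{proof}

Next, we turn to the radical. The following is a special case of known results on modules over Noetherian rings \cite{Rentschler, AGH}, and it has a short direct proof.

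\begin{lem}\label{lem:module}
Let $\Lambda$ be a countable commutative Noetherian ring with unity. Then every uncountable $\Lambda$-module $M$ is the union of an ascending sequence of proper submodules.
\end{lem}
\begin{proof}
Choose an ideal $I$ that is maximal subject to $M/IM$ being uncountable, and pass to $\Lambda/I$ and $M/IM$. Now, for every $a \ne 0$, the module $M/aM$ is countable, and hence $aM$ is uncountable. If $ab=0$, then $aM$ is an image of $M/bM$. So $\Lambda$ is a domain; let $F$ be its fraction field.

If $M \otimes_\Lambda F$ is infinite dimensional, then it is the union of an ascending sequence of proper subspaces, and we take their inverse images in $M$. Otherwise, $M/M_0$ is torsion for some countable submodule $M_0$. List the nonzero elements of $\Lambda$ as $a_1, a_2, \ldots$, allowing repetitions. The submodules $\{m \in M : a_1\cdots a_nm \in M_0\}$ ascend to $M$, and they are proper because $a_1\cdots a_nM$ is uncountable.
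\end{proof}

\begin{lem}\label{lem:lift}
Let $R=A+K$, where $A=\Z[x]$ and $K$ is an ideal. Suppose that $K$ is the union of a chain of ideals $K_j \subsetneq K$ of $R$. Then those subrings $A+K_j$ that are proper have union $R$.
\end{lem}
\begin{proof}
The ideal $A \cap K$ of $A$ is finitely generated, so it lies in all sufficiently large members $K_j$ of the chain. For these, $(A+K_j) \cap K=K_j \ne K$.
\end{proof}

\begin{thm}\label{thm:reduction}
Assume that $R$ satisfies {\rm (U)} and that $R/\Nil(R)$ is a PI ring. Then $R=\Z[x]+K$ for some $x \in R$ and some ideal $K \subseteq \Nil(R)$ with $K^2=K$.
\end{thm}
\begin{proof}
Let $N=\Nil(R)$. By Proposition \ref{prop:semiprime}, $R/N$ is monogenic. So $\Lambda=(R/N) \otimes_{\Z} (R/N)$ is countable, commutative and Noetherian. The bimodule $N/N^2$ is a $\Lambda$-module, and its submodules are ideals of $R/N^2$. If it were uncountable, then Lemmas \ref{lem:module} and \ref{lem:lift} would contradict (U) for $R/N^2$. Hence $R/N^2$ is countable, and $R=A+N^2$ for some $A=\Z[x]$.

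Let $N_0=A \cap N$. Then $N=N_0+N^2$, so $N^j=N_0^j+N^{j+1}$ for all $j \ge 1$. By induction, $R=A+N^j$ for all $j$. Since $N_0$ is a nil ideal of the commutative Noetherian ring $A$, we have $N_0^k=\{0\}$ for some $k$. Then $N^k=N^{k+1}$, and we may take $K=N^k$.
\end{proof}

\section{Covering Numbers of Commutative and PI Rings}\label{sec:PI}

It remains to cover the ideal $K$ of Theorem \ref{thm:reduction}. We do so with a substitute for a transcendence basis, in which a family of nilpotent ideals counts as independent if its finite products do not vanish.

\begin{lem}\label{lem:idempotent}
Let $R$ be a ring with unity, and let $K \subseteq W_1(R)$ be a nonzero ideal with $K^2=K$. Then $K$ is the union of an ascending sequence of ideals $K_n \subsetneq K$ of $R$.
\end{lem}
\begin{proof}
For a finite set $F \subseteq K \times \N$, consider the ideals $RaR$, one for each pair $(a,m) \in F$. Let $\Pi(F)$ be the sum of their products in all possible orders. For $b \in K$, define $\Pi(F,b)$ in the same way, with one additional factor $RbR$. Call $Y \subseteq K \times \N$ \textit{independent} if $\Pi(F) \ne \{0\}$ for all finite nonempty $F \subseteq Y$.

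Since $K=K^2 \ne \{0\}$, we can choose $a_1, a_2, \ldots \in K$ successively so that $a_1\cdots a_nK \ne \{0\}$ for all $n$. The set $\{(a_n,n) : n \ge 1\}$ is then independent. By Zorn's Lemma, it lies in a maximal independent set $Y$. Let $Y_n=Y \setminus \{(a_m,m) : m \ge n\}$, and define
\begin{equation*}
K_n=\{b \in K : \Pi(F,b)=\{0\} \text{ for some finite } F \subseteq Y_n\}.
\end{equation*}
For $F \subseteq F'$, $b, b' \in K$, and $r, r' \in R$, we have
\begin{equation*}
\Pi(F',b) \subseteq \Pi(F,b), \qquad \Pi(F,b+b') \subseteq \Pi(F,b)+\Pi(F,b'), \qquad \Pi(F,rbr') \subseteq \Pi(F,b).
\end{equation*}
So the $K_n$ form an ascending sequence of ideals. The independence of $Y$ shows that $a_n \notin K_n$.

Finally, let $b \in K$. As $RbR$ is nilpotent, $Y$ contains $(b,m)$ for only finitely many $m$. Pick $m$ with $(b,m) \notin Y$. Then $Y \cup \{(b,m)\}$ is not independent, so $\Pi(F,b)=\{0\}$ for some finite $F \subseteq Y$. For large $n$ we have $F \subseteq Y_n$, and hence $b \in K_n$.
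\end{proof}

\begin{thm}\label{thm:bound}
Let $R$ be a coverable ring such that $R/\Nil(R)$ is a PI ring. Then either $\sigma(R) \le \aleph_0$, or $\sigma(R) \le \cf(\beta)$ for some limit ordinal $\beta \le \ell(R)$.
\end{thm}
\begin{proof}
Assume that $\sigma(R)>\aleph_0$. By Lemma \ref{lem:dorroh}, $R^1$ satisfies the hypotheses of Theorem \ref{thm:reduction} and is not monogenic. So $R^1=\Z[x]+K$, where $\{0\} \ne K=K^2 \subseteq \Nil(R)$. Write $W_\alpha=W_\alpha(R^1)=W_\alpha(R)$, and let $\beta$ be least such that $K \subseteq W_\beta$. Then $0<\beta \le \ell(R)$.

Suppose that $\beta=\gamma+1$. Then Lemma \ref{lem:idempotent} applies to the image of $K$ in $R^1/W_\gamma$. Taking inverse images in $K$, we see that $K$ is the union of an ascending sequence of smaller ideals. By Lemma \ref{lem:lift}, this contradicts (U). So $\beta$ is a limit ordinal, and $K$ is the union of the ideals $K \cap W_\gamma \subsetneq K$, where $\gamma$ runs through a cofinal subset of $\beta$. Lemmas \ref{lem:lift} and \ref{lem:dorroh} now give $\sigma(R) \le \cf(\beta)$.
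\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:PI} and \ref{thm:length}(1)]
Since $\cf(\beta)$ is a regular cardinal and $\cf(\beta) \le \beta$, Theorem \ref{thm:length}(1) follows from Theorem \ref{thm:bound}. For PI rings, Theorem \ref{thm:PI} follows from Theorem \ref{thm:bound} and Lemma \ref{lem:amitsur}. Now let $R$ be a subdirect product of PI rings $R_i$. If some $R_i$ is coverable, then $\sigma(R) \le \sigma(R_i) \le \aleph_0$. If not, then every $R_i$ is commutative, so $R$ is itself a PI ring.
\end{proof}

We can now give the covering number of any commutative ring with unity. For a prime $p$, let $\tau(p)=p$ and $c(p)=p+\binom{p}{2}$. For $q=p^d$ with $d>1$, let $\tau(q)-1$ be the number of monic irreducible polynomials of degree $d$ over $\F_p$, and let $c(q)=\tau(q)\omega(d)+d\binom{\tau(q)}{2}$, where $\omega(d)$ is the number of prime divisors of $d$.

\begin{cor}\label{cor:formula}
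Let $R$ be a coverable commutative ring with unity. Then $\sigma(R)$ is the least of the following cardinals:
\begin{enumerate}[(1)]
\item $c(q)$, for each $q$ such that $R$ has at least $\tau(q)$ maximal ideals of index $q$;
\item $q+1$, for each $q=p^d$ such that $\dim_{R/\mfm} \mfm/(\mfm^2+pR) \ge 2$ for some maximal ideal $\mfm$ of index $q$;
\item $\aleph_0$.
\end{enumerate}
\end{cor}
\begin{proof}
By \cite[Thm.\ 4.8]{SW1} (see also \cite[Thm.\ 1.3]{SW3}), the finite commutative $\sigma$-elementary rings with unity are $\F_q^{\tau(q)}$ and $\F_q[X,Y]/(X,Y)^2$, with covering numbers $c(q)$ and $q+1$. By the Chinese Remainder Theorem, $R$ maps onto the first ring exactly when the condition in (1) holds. By the Wedderburn-Malcev Theorem, it maps onto the second exactly when the condition in (2) holds. Now apply Theorems \ref{thm:SW} and \ref{thm:PI}.
\end{proof}

For example, the $p$-adic integers form a $\sigma$-elementary ring with covering number $\aleph_0$.

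\section{\texorpdfstring{Infinite Rings with $R/\msJ(R)$ Commutative}{Infinite Rings with R/J(R) Commutative}}\label{sec:construction}

Fix a prime $p$ and an infinite cardinal $\kappa$. We shall build a radical $\F_p$-algebra $N$ with $\sigma(N)=\kappa$, and then adjoin an identity. It will be a union of subrings $N_A$, indexed by certain subsets $A$ of $\kappa$. Each $N_A$ is made hard to cover by transfinitely adjoining solutions of equations, in the manner of the constructions of groups in \cite{Sabbagh} and \cite[\S 3]{Cornulier}. The choice of the index sets then fixes the exact value of $\sigma(N)$.

\subsection{Two combinatorial lemmas}

For a cardinal $\mu$ and distinct $\xi, \eta \in \{0,1\}^\mu$, let $\Delta(\xi,\eta)$ be the least $\alpha$ with $\xi(\alpha) \ne \eta(\alpha)$. The following diagonal argument is known; see \cite[\S 3]{LHS}.

\begin{lem}\label{lem:delta}
For every map $f \colon \{0,1\}^\mu \to \mu$, there exist $\xi \ne \eta$ with $f(\xi)=f(\eta)=\Delta(\xi,\eta)$.
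\end{lem}
\begin{proof}
Suppose not, and define $\zeta \in \{0,1\}^\mu$ by recursion. All $\xi$ that agree with $\zeta$ below $\alpha$ and satisfy $f(\xi)=\alpha$ have the same value at $\alpha$. Let $\zeta(\alpha)$ be the other value, or $0$ if there is no such $\xi$. Then $f(\zeta) \ne \alpha$ for every $\alpha<\mu$, which is absurd.
\end{proof}

By a \textit{set ideal} we mean a (possibly empty) family of sets that is closed under subsets and under unions of two members.

\begin{lem}\label{lem:setideal}
There is a set ideal $\mcI$ of subsets of $\kappa$ with the following properties.
\begin{enumerate}[(1)]
\item $\mcI$ contains all finite subsets of $\kappa$, and $\kappa \notin \mcI$.
\item $\mcI$ is not the union of fewer than $\kappa$ set ideals properly contained in $\mcI$.
\item There are a limit ordinal $\chi$ and a map $\rho \colon \kappa \to \chi$ such that $\{i : \rho(i)<\beta\} \in \mcI$ for all $\beta<\chi$.
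\end{enumerate}
\end{lem}

For singular $\kappa$, the proof uses two published theorems.
\begin{itemize}
\item (Kunen \cite{Kunen}; see \cite[Thm.\ 6.1.4]{CK}.) There is an ultrafilter $\mcU$ on $\kappa$ that is not closed under countable intersections and is \textit{$\kappa^+$-good}. That is, if $\lambda \le \kappa$ and $f$ is an inclusion-reversing map from the finite subsets of $\lambda$ to $\mcU$, then there exist $U_\xi \in \mcU$ ($\xi<\lambda$) with $\bigcap_{\xi \in F}U_\xi \subseteq f(F)$ for all finite nonempty $F \subseteq \lambda$.
\item (Todor\v{c}evi\'c \cite{Todorcevic}.) If $\mu$ is an uncountable regular cardinal, then the $2$-element subsets of $\mu^+$ can be colored with $\mu$ colors so that every subset of size $\mu^+$ contains pairs of all colors.
\end{itemize}
Ultrafilters with properties related to (2) are studied by Baker and Kunen \cite{BK}.

\begin{proof}[Proof of Lemma \ref{lem:setideal}]
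If $\kappa$ is regular, let $\mcI$ consist of the subsets of size less than $\kappa$, let $\chi=\kappa$, and let $\rho$ be the identity. Given set ideals $\mcI_\alpha \subsetneq \mcI$ for $\alpha<\mu$, where $\mu<\kappa$, pick $A_\alpha \in \mcI \setminus \mcI_\alpha$. Then $\bigcup_\alpha A_\alpha$ lies in $\mcI$ but in no $\mcI_\alpha$.

If $\kappa$ is singular, let $\mcI$ consist of the subsets of $\kappa$ that are not in Kunen's ultrafilter $\mcU$. There is a sequence of members of $\mcU$ with empty intersection, which gives (1), and also (3) with $\chi=\aleph_0$. Suppose that $\mcI=\bigcup_{\alpha<\mu}\mcI_\alpha$, where $\mu<\kappa$ and each $\mcI_\alpha \subsetneq \mcI$ is a set ideal. By allowing repetitions, we may assume that $\mu$ is uncountable and regular. Note that $\mu^+<\kappa$. Pick $A_\alpha \in \mcI \setminus \mcI_\alpha$, and let $c$ be Todor\v{c}evi\'c's coloring, with values in $\mu$. For finite $F \subseteq \mu^+$, put
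\begin{equation*}
f(F)=\kappa \setminus \bigcup \{A_{c(\xi,\eta)} : \xi, \eta \in F, \ \xi \ne \eta\} \in \mcU.
\end{equation*}
Taking complements of the sets $U_\xi$, we obtain $V_\xi \in \mcI$ ($\xi<\mu^+$) such that $A_{c(\xi,\eta)} \subseteq V_\xi \cup V_\eta$ whenever $\xi \ne \eta$. Some $\mcI_\alpha$ contains $V_\xi$ for $\mu^+$ values of $\xi$, and two of these values form a pair of color $\alpha$. Then $A_\alpha \in \mcI_\alpha$, a contradiction.
\end{proof}

We fix $\mcI$, $\chi$ and $\rho$ for the rest of the paper.

\subsection{A tower of radical rings}

Encoding many elements as words in new matrices is a classical device (compare \cite[\S 2]{Mesyan}). The version below is designed to stay inside the radical.

\begin{lem}\label{lem:extension}
Let $C$ be an $\F_p$-algebra with identity $e$, let $B$ be an ideal of $C$, and let $b \colon X \times X \to B$ be a map with $b(x,x)=0$ for all $x \in X$. Then there are an $\F_p$-algebra $C' \supseteq C$ with identity $e'$, an ideal $B' \supseteq B$ of $C'$, and elements $u_x \in B'$ $(x \in X)$ such that:
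\begin{enumerate}[(1)]
\item $eC'e=C$ and $(B')^5 \subseteq C'BC'$;
\item for each $c \in C$, the elements $v_x=u_x(e'-e+c)$ satisfy $v_x^2v_y=b(x,y)c$ whenever $x \ne y$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the matrices over $C$ with finitely many nonzero entries in each row, indexed by the three blocks $\{0\}$, $X \times \{1\}$, and $X \times \{2\}$. Let $e'$ be the identity matrix, and identify $c \in C$ with $cE_{0,0}$. For $x \in X$, put
\begin{equation*}
f_x=E_{0,(x,1)}, \qquad g_x=E_{(x,1),(x,2)}, \qquad h_x=\sum_{y \in X} b(y,x)E_{(y,2),0}, \qquad u_x=f_x+g_x+h_x.
\end{equation*}
Call the $f_x$, $g_x$ and $h_x$ \textit{arrows}. Let $C'$ be the ring generated by $e'$, $C$ and the arrows, and let $B'$ be its ideal generated by $B$ and the arrows.

The elements of $C$, $f_x$, $g_x$ and $h_x$ lie in block positions $(0,0)$, $(0,1)$, $(1,2)$ and $(2,0)$, respectively. So in a nonzero product of such elements, the arrows occur in the cyclic order $f, g, h$, and no factor from $C$ comes directly before or after a $g$. Moreover, $f_xg_yh_z$ equals $b(x,z) \in B$ if $x=y$, and is $0$ otherwise. A nonzero product in block position $(0,0)$ is a product of such triples and elements of $C$, so $eC'e=C$. A nonzero product with at least five arrows contains such a triple, so $(B')^5 \subseteq C'BC'$.

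For (2), we have $v_x=f_x+g_x+h_xc$, and therefore
\begin{equation*}
v_x^2v_y=f_xg_xh_yc+g_xh_xcf_y+h_xcf_xg_y.
\end{equation*}
The first term is $b(x,y)c$. The second vanishes since $g_xh_x=b(x,x)E_{(x,1),0}=0$, and the third vanishes since $f_xg_y=0$ for $x \ne y$.
\end{proof}

\begin{Not}\label{not:tower}
Let $\theta \ge \kappa$ be a regular cardinal, let $C_0$ be an $\F_p$-algebra with identity $e_0$, and let $B_0 \subseteq \msJ(C_0)$ be an ideal. For $\beta \le \theta$, we define an algebra $C_\beta$ with identity $e_\beta$ and an ideal $B_\beta$ of $C_\beta$.

Given $(C_\beta,B_\beta)$, let $X$ be the set of pairs $(\mathbf{b},\xi)$, where $\mathbf{b}=(b_\alpha)_{\alpha<\mu}$ is a sequence in $B_\beta$ indexed by a cardinal $\mu<\theta$, and $\xi \in \{0,1\}^\mu$. Put
\begin{equation*}
b\big((\mathbf{b},\xi),(\mathbf{b},\eta)\big)=b_{\Delta(\xi,\eta)} \quad \text{for } \xi \ne \eta,
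\end{equation*}
and let all other values of $b$ be $0$. Lemma \ref{lem:extension} then provides $(C_{\beta+1},B_{\beta+1})$. For a limit ordinal $\beta$, let $B_\beta=\bigcup_{\gamma<\beta}B_\gamma$ and $C_\beta=\F_pe_\beta \oplus \bigcup_{\gamma<\beta}C_\gamma$, where $e_\beta$ is a new identity.

Finally, write $C=C_\theta$, $T=B_\theta$, and $1=e_\theta$. By induction, $e_\beta Ce_\beta=C_\beta$ for all $\beta$.
\end{Not}

\begin{lem}\label{lem:radical}
We have $T \subseteq \msJ(C)$. If $B_0^2=\{0\}$, then $R \cap T \subseteq W_\theta(R)$ for every subring $R$ of $C$.
\end{lem}
\begin{proof}
Let $T_\beta=CB_\beta C$, so that $T=\bigcup_{\beta<\theta}T_\beta$, and $T_\beta=\bigcup_{\gamma<\beta}T_\gamma$ at limit ordinals. Since $B_\beta CB_\beta=B_\beta C_\beta B_\beta=B_\beta^2$, we have $T_\beta^n=CB_\beta^nC$. Hence $T_{\beta+1}^5 \subseteq T_\beta$ by Lemma \ref{lem:extension}(1).

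By \cite[Thm.\ 21.10]{Lam}, $\msJ(C_0)=e_0\msJ(C)e_0$, so $T_0 \subseteq \msJ(C)$. As $C/\msJ(C)$ has no nonzero nilpotent ideals, induction gives $T \subseteq \msJ(C)$. If $B_0^2=\{0\}$, then $T_0^2=\{0\}$, and induction gives $R \cap T_\beta \subseteq W_{\beta+1}(R)$ for all $\beta<\theta$.
\end{proof}

For $s \in C_0$, consider the left ideal
\begin{equation*}
T[s]=T(1-e_0+s)=T(1-e_0)+Ts
\end{equation*}
of $C$. The second equality holds because $(1-e_0)(1-e_0+s)=1-e_0$ and $e_0(1-e_0+s)=s$.

\begin{prop}\label{prop:Ts}
For every $s \in C_0$, we have $\sigma(T[s]) \ge \theta$.
\end{prop}
\begin{proof}
Suppose that $\{S_\alpha : \alpha<\mu\}$ is a cover of $T[s]$, where $\mu<\theta$. Pick $b_\alpha \in T$ with $b_\alpha(1-e_0+s) \notin S_\alpha$. Since $\theta$ is regular, the sequence $\mathbf{b}=(b_\alpha)$ lies in $B_\beta$ for some $\beta<\theta$. Let $c=e_\beta-e_0+s \in C_\beta$. For $\xi \in \{0,1\}^\mu$, take $u_{(\mathbf{b},\xi)} \in B_{\beta+1}$ from the construction, and put
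\begin{equation*}
v_\xi=u_{(\mathbf{b},\xi)}(1-e_0+s)=u_{(\mathbf{b},\xi)}(e_{\beta+1}-e_\beta+c) \in T[s].
\end{equation*}
Choose $f(\xi)<\mu$ with $v_\xi \in S_{f(\xi)}$. By Lemma \ref{lem:delta}, there are $\xi \ne \eta$ such that $v_\xi, v_\eta \in S_\alpha$ for $\alpha=\Delta(\xi,\eta)$. By Lemma \ref{lem:extension}(2), $S_\alpha$ then contains $v_\xi^2v_\eta=b_\alpha c=b_\alpha(1-e_0+s)$, a contradiction.
\end{proof}

\subsection{Rings with a prescribed covering number}

\begin{Not}\label{not:N}
In addition to Notation \ref{not:tower}, assume that $C_0$ contains:
\begin{itemize}
\item idempotents $\eps_A$ ($A \subseteq \kappa$) such that $\eps_A\eps_{A'}=\eps_{A \cap A'}$ always, and $\eps_{A \cup A'}=\eps_A+\eps_{A'}$ when $A \cap A'=\varnothing$;
\item elements $s_\nu$ ($\nu<\theta$) that commute with every $\eps_A$ and satisfy $s_\nu \in C_0s_{\nu'}$ for $\nu<\nu'$.
\end{itemize}
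Write $\eps_i=\eps_{\{i\}}$, and define
\begin{equation*}
N_A=\bigcup_{\nu<\theta}T[s_\nu\eps_A], \qquad N=\bigcup_{A \in \mcI}N_A, \qquad S_i=\{x \in N : x\eps_i=0\} \quad (i<\kappa).
\end{equation*}
\end{Not}

\begin{prop}\label{prop:N}
The sets $N_A$, $N$ and $S_i$ are left ideals of $C$, and $\msJ(N)=N$. Moreover:
\begin{enumerate}[(1)]
\item $N_A+N_{A'}=N_{A \cup A'}$ for all $A, A' \subseteq \kappa$, and $N=\bigcup_{i<\kappa}S_i$;
\item $\sigma(N_A) \ge \theta$ for all $A \subseteq \kappa$;
\item $\sigma(N) \ge \kappa$.
\end{enumerate}
\end{prop}
\begin{proof}
The left ideals $T[s_\nu\eps_A]$ increase with $\nu$. They also increase with $A$, since $s_\nu\eps_A=\eps_As_\nu\eps_{A'}$ for $A \subseteq A'$. The additivity of the $\eps_A$ now gives $N_A+N_{A'}=N_{A \cup A'}$. So $N_A$, $N$ and $S_i$ are left ideals. If $x \in N$, then $1-x$ is a unit of $C$ by Lemma \ref{lem:radical}, and $(1-x)^{-1}-1=(1-x)^{-1}x \in N$. Thus $\msJ(N)=N$. Each $A \in \mcI$ omits some $i<\kappa$, and then $N_A \subseteq S_i$. This proves (1).

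Given fewer than $\theta$ proper subrings of $N_A$, the regularity of $\theta$ yields a $\nu$ such that none of them contains $T[s_\nu\eps_A]$. By Proposition \ref{prop:Ts}, their union does not contain $T[s_\nu\eps_A]$. This proves (2).

For each proper subring $S$ of $N$, part (1) shows that $\{A \in \mcI : N_A \subseteq S\}$ is a set ideal properly contained in $\mcI$. So, given fewer than $\kappa$ proper subrings of $N$, Lemma \ref{lem:setideal}(2) yields $A \in \mcI$ such that none of them contains $N_A$. By (2), their union does not contain $N_A$. This proves (3).
\end{proof}

Hence $\sigma(N)=\kappa$ as soon as every $S_i$ is proper. To obtain a $\sigma$-elementary ring, we must also arrange that all covers of size $\kappa$ disappear in proper residue rings. This calls for a careful choice of $C_0$.

\begin{thm}\label{thm:elementary}
There is a $\sigma$-elementary $\F_p$-algebra $\overline{N}$ with $\msJ(\overline{N})=\overline{N}$ and $\sigma(\overline{N})=\kappa$.
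\end{thm}
\begin{proof}
Let $\theta=\kappa^+$. Let $V=\bigoplus_{i<\kappa}V_i$, where each $V_i$ is an $\F_p$-vector space of dimension $\kappa$. Let $E=\End(V)$, and let $\eps_A \in E$ be the projection onto $\bigoplus_{i \in A}V_i$. Since $V_i \cong V$, there are $\iota_i, \pi_i \in E$ with $\pi_i\iota_i=1_E$ and $\iota_i\pi_i=\eps_i$. Note that $\pi_i=\pi_i\eps_i$ and $\iota_i=\eps_i\iota_i$.

Let $\Gamma$ be the free abelian group with basis $\delta_{\beta,\nu}$, where $\beta<\chi$ and $\nu \le \theta$. Order the pairs $(\beta,\nu)$ lexicographically, and declare a nonzero element of $\Gamma$ to be positive if its coefficient at the largest pair that occurs in it is positive. Let $C_0$ be the ring of formal series $\sum_{\gamma \ge 0}c_\gamma t^\gamma$ with coefficients in $E$ and well-ordered support in $\Gamma$, where the $t^\gamma$ are central in $C_0$. Let $B_0$ be the ideal of series with $c_0=0$. By Neumann's Lemma \cite{Neumann}, the sum $\sum_{n \ge 0}y^n$ is defined in $C_0$ for each $y \in B_0$, so $B_0 \subseteq \msJ(C_0)$.

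Put $P_\beta=\rho^{-1}(\beta)$, and for $\nu<\theta$ define
\begin{equation*}
s_\nu=\sum_{\beta<\chi}\eps_{P_\beta}\,t^{\delta_{\beta,\theta}-\delta_{\beta,\nu}}.
\end{equation*}
Here, and in the similar series below, the exponents are positive and strictly increase with $\beta$, so the series lies in $B_0$. For $\nu<\nu'$, we have $s_\nu=\big(\sum_\beta\eps_{P_\beta}t^{\delta_{\beta,\nu'}-\delta_{\beta,\nu}}\big)s_{\nu'}$. Thus Notation \ref{not:N} applies.

Let $\gamma_i=\delta_{\rho(i),\theta}$. Then $t^{\gamma_i}\eps_i=t^{\delta_{\rho(i),0}}s_0\eps_i \in B_0s_0\eps_i \subseteq N$. Since $N$ is a left ideal of $C$,
\begin{equation}\label{eq:inN}
Ct^\gamma\eps_i \subseteq N \quad \text{ whenever } \gamma \ge \gamma_i.
\end{equation}
Let $Z=\{t^\gamma\eps_0 : \gamma \ge \gamma_0\} \subseteq N \setminus \{0\}$. By Zorn's Lemma, there is an ideal $M$ of the ring $N$ that is maximal subject to $M \cap Z=\varnothing$. Put $\overline{N}=N/M$; then $\msJ(\overline{N})=\overline{N}$.

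We first show that $\sigma(\overline{N})=\kappa$. By Proposition \ref{prop:N}, it suffices to check that $S_i+M \ne N$ for each $i$. Let $\gamma=\max(\gamma_0,\gamma_i)$, and put $y=t^\gamma\iota_0\pi_i$ and $y'=t^\gamma\iota_i\pi_0$. Both lie in $N$ by \eqref{eq:inN}. Since $y'=\eps_iy'$, we have $(S_i+M)y' \subseteq M$. However, $yy'=t^{2\gamma}\eps_0 \in Z$. So $y \notin S_i+M$.

Now let $K$ be an ideal of $N$ with $K \supsetneq M$. We must show that $\sigma(N/K)>\kappa$. By the maximality of $M$, $K$ contains some $t^\gamma\eps_0 \in Z$. Choose $\beta_0<\chi$ larger than the first index of every basis element occurring in $\gamma$ or $\gamma_0$, and let $A_0=\{i : \rho(i)<\beta_0\} \in \mcI$. Let $A \in \mcI$ be disjoint from $A_0$, and let $\nu<\theta$. Then
\begin{equation*}
s_\nu\eps_A=t^{\gamma+\gamma_0}c\,s_{\nu+1}\eps_A, \qquad \text{where} \quad c=\sum_{\beta_0 \le \beta<\chi}\eps_{P_\beta}\,t^{\delta_{\beta,\nu+1}-\delta_{\beta,\nu}-\gamma-\gamma_0} \in B_0.
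\end{equation*}
Since $\pi_0\eps_0\iota_0=e_0$, for every $w \in T$ we get
\begin{equation*}
ws_\nu\eps_A=\big(wt^{\gamma_0}\pi_0\big)\big(t^\gamma\eps_0\big)\big(\iota_0c\,s_{\nu+1}\eps_A\big).
\end{equation*}
The first factor lies in $N$ by \eqref{eq:inN}, the second lies in $K$, and the third lies in $B_0s_{\nu+1}\eps_A \subseteq N$. So $Ts_\nu\eps_A \subseteq K$ for all $\nu$, and hence $N_A \subseteq T(1-e_0)+K \subseteq N_{A_0}+K$. By Proposition \ref{prop:N}(1), $N=N_{A_0}+K$. Thus $N/K$ is a residue ring of $N_{A_0}$, and Proposition \ref{prop:N}(2) gives $\sigma(N/K) \ge \theta>\kappa$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:length}(2) and Corollary \ref{cor:all}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The finite case is due to Swartz and Werner: by Theorem \ref{thm:SW} a finite value must have the form $p^d+1$, and the ring $\F_{p^d}[X,Y]/(X,Y)^2$ attains this value \cite[Thm.\ 1.3]{SW3}.

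If $\kappa$ is infinite, take $\overline{N}$ from Theorem \ref{thm:elementary} and let $R=\overline{N}^+$. By Lemma \ref{lem:local}, $J=\overline{N} \ne \{0\}$, $R/J \cong \F_p$, and $\sigma(R)=\kappa$. A nonzero proper ideal $I$ of $R$ is an ideal of $\overline{N}$, and the same lemma gives $\sigma(R/I)=\sigma(\overline{N}/I)>\kappa$. So $R$ is $\sigma$-elementary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:length}(2)]
Let $\theta=\kappa^*$, and let $D$ be the ring of all functions $\kappa \to \F_p$. In Notations \ref{not:tower} and \ref{not:N}, take $C_0=D[t]/(t^2)$ and $B_0=tC_0$, let $\eps_A$ be the characteristic function of $A$, and let $s_\nu=e_0$ for all $\nu$. Since $t\eps_i \in N \setminus S_i$, Proposition \ref{prop:N} gives $\sigma(N)=\kappa$.

Let $R=\F_p1+N \subseteq C$. Then $R \cong N^+$, so $\sigma(R)=\kappa$ by Lemma \ref{lem:local}. By Lemma \ref{lem:radical}, $N \subseteq W_\theta(R)$. Hence $\Nil(R)=N$, $R/\Nil(R) \cong \F_p$, and $\ell(R) \le \kappa^*$. Equality follows from Theorem \ref{thm:length}(1).
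\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Part (1) combines Theorem \ref{thm:main} with \cite[Thm.\ 1.3 and Cor.\ 1.7]{SW3}.

For (2), note that $R/J^n$ is a PI ring, since any product of $n$ commutators vanishes in it. So under either hypothesis, Theorem \ref{thm:PI} gives $\sigma(R) \le \aleph_0$. Suppose that $\sigma(R)$ is finite, and let $\overline{R}$ be a $\sigma$-elementary residue ring with $\sigma(\overline{R})=\sigma(R)$. Then $\overline{R}/\msJ(\overline{R})$ is a residue ring of $R/J$, and so it is commutative. If $\msJ(\overline{R}) \ne \{0\}$, then $\sigma(R)=p^d+1$ by Theorem \ref{thm:SW}. Otherwise, $\sigma(R) \le \sigma(R/J) \le \sigma(\overline{R})=\sigma(R)$.
\end{proof}

\end{document}
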